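# Ground State Energy of the SL(2,ℂ) Spin Chain of Reggeized Gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground state energy of $N$ reggeized gluons in multicolour QCD is bounded uniformly in $N$, and that for every $N\ge3$ it lies strictly above the energy of the BFKL pomeron. The proof combines the unitarity of the separation of variables transform with an interpolation estimate for the Baxter operator.

*Key words:* spin chains; separation of variables; BKP equation; Baxter operator

*2020 Mathematics Subject Classification:* 81R12; 82B23

## 1 Introduction

The high-energy behaviour of QCD amplitudes is governed by compound states of reggeized gluons. Two gluons form the BFKL pomeron [1], and $N$ gluons obey the BKP equation [2]. For a large number of colours, the BKP Hamiltonian is that of a closed integrable chain [3, 4]. Its sites carry the principal series representation of $\mathrm{SL}(2,\mathbb C)$ with spins $(0,1)$. The bottom $E_N$ of the spectrum fixes the intercept $\alpha_N=1-\bar\alpha_sE_N/4$, where $\bar\alpha_s=\alpha_sN_c/\pi$, and hence the rate at which the $N$-gluon exchange grows with energy. The Baxter operators and the separation of variables (SoV) representation of this chain were constructed in [5].

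For two gluons $E_2=-16\ln2$. Three-gluon states were found in [6, 7], and quantization conditions were solved numerically for $N\le8$ in [8]. These data suggest that no state lies below the pomeron and that $E_N$ decays like $1/N$. On the other hand, de Vega and Lipatov [9], using different quantization conditions, obtained a four-gluon state with an intercept above that of the pomeron. The chain with boundary terms that describes the adjoint channel is solved for all $N$ [10, 11], and its ground state energy is negative and proportional to $N$. (For recent work on other boundary conditions see [12].) For the closed chain, the only lower bound for general $N$ known to us is the sum of the two-body bounds, $E_N\ge-8N\ln2$. It allows the intercept to grow linearly in $N$.

We show that, in the Hilbert space of [5],

$$-\frac{7N}{N-1}\le E_N\le C\qquad (N\ge3),$$

with an absolute constant $C$. Thus the pomeron has strictly the largest intercept, all intercepts are bounded, and the ground state energy per gluon tends to zero. We do not prove the finer conjecture $E_N=O(1/N)$.

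The upper bound rests on the work of Manashov [13]. There the overlaps of different SoV bases are products of gamma functions, Gustafson integrals [14] sum them over the spectrum, and the SoV transforms are thereby shown to be unitary. We use this mechanism variationally. A trial state is prescribed in separated variables, and the gamma-function overlap turns the estimate of its energy into a Coulomb gas problem. Filling the whole rapidity line in this way has a precedent in the fishnet computation of Basso and Zhong [15].

The lower bound uses the fact that the Baxter kernel is unitary in two different channels. The same fact underlies the heuristic inversion relation method [16]. Here it gives an inequality, by differentiating a three-lines estimate at its endpoint, as in Hirschman's proof of the entropic uncertainty principle [17].

Section 2 defines the model. Section 3 recalls the SoV eigenfunctions and computes the action of the Baxter operator on them. The trial state is studied in Section 4, and both bounds are proved in Section 5. A summary and two technical appendices follow.

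## 2 The reggeon spin chain

The Hilbert space is $\mathbb H_N=L^2(\mathbb C^N)$. We write

$$p_k=-i\partial_{z_k},\qquad V(z)=z/\bar z,\qquad \psi=\Gamma'/\Gamma,\qquad \langle F\rangle_f=\int F|f|^2 .$$

The letter $C$ denotes absolute constants. The two-gluon Hamiltonian [3, 5] is $H_{12}=A_{1|2}+A_{2|1}$, where $A_{j|k}$ is the operator

$$A_w=\ln|z-w|^2+V(z-w)\ln|p|^2\,V(z-w)^{-1}-2\psi(1)\tag{2.1}$$

acting on $z=z_j$, with $w=z_k$ as a parameter. It equals $-R_w'(0)$ for the family

$$R_w(u)=\kappa(u)\,V(z-w)\,|p|^{-2u}\,V(z-w)^{-1}|z-w|^{-2u},\qquad \kappa(u)=\frac{\Gamma(1+u)}{\Gamma(1-u)},$$

which is unitary for imaginary $u$. Recall the Fourier transform

$$\int e^{i(pz+\bar p\bar z)}|z|^{-2u}e^{im\arg z}\,d^2z=\pi i^{|m|}\frac{\Gamma(1-u+|m|/2)}{\Gamma(u+|m|/2)}\,|p|^{2u-2}e^{-im\arg p}.\tag{2.2}$$

It shows that for $0<u<1/2$ the kernel of $R_w(u)$ is

$$V(z-w)\,k_u(z-y)\,l_u(y-w),\qquad k_u(z)=\frac u\pi|z|^{2u-2},\qquad l_u(z)=\frac{|z|^{-2u}}{V(z)}.\tag{2.3}$$

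The modulus of this kernel defines a bounded operator, by the Schur test with $|z-w|^{-1}$.

Both operators are diagonalized by the Mellin transform. Put $\eta=\frac{1+|m|}2+i\nu$. By (2.2), $R_w(u)$ and $A_w$ multiply the function $|z-w|^{-1+2i\nu}e^{i(m+2)\arg(z-w)}$ by

$$r(u;\nu,m)=\kappa(u)\frac{\Gamma(\eta-u)\Gamma(\eta^*)}{\Gamma(\eta^*+u)\Gamma(\eta)},\qquad \omega(\nu,m)=2\operatorname{Re}\psi(\eta)-2\psi(1)\ge-4\ln2,\tag{2.4}$$

respectively. This defines $A_w$ as a self-adjoint operator. We denote its quadratic form by $A_w[f]$, with the value $+\infty$ outside the form domain. Since $\psi'$ is bounded on $\operatorname{Re}\eta\ge1/4$,

$$\|R_w(u)-e^{-uA_w}\|\le C|u|^2\qquad(|u|\le1/4,\ \operatorname{Re}u\ge0).\tag{2.5}$$

Hence, for every $f\in L^2$,

$$A_w[f]=\lim_{\tau\downarrow0}\tau^{-1}\big(\|f\|^2-\operatorname{Re}(f,R_w(\tau)f)\big),\tag{2.6}$$

and the quotient is bounded below by $-C\|f\|^2$.

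The closed and open chains are the form sums

$$H_N=\sum_{k\in\mathbb Z/N}(A_{k|k+1}+A_{k+1|k}),\qquad H_N^{\rm op}=\sum_{k=1}^{N-1}(A_{k|k+1}+A_{k+1|k}).$$

The infima of their spectra are $E_N$ and $E_N^{\rm op}$.

This agrees with the usual definition by conformal partial waves. Indeed, $R_{1|2}(\tau)^*R_{2|1}(\tau)$ is the $R$-operator of [5], with eigenvalues $|r(\tau;\nu,m)|^2$. By (2.5) and Kato's product formula [18], the form sum $H_{12}$ has the BFKL eigenvalues $2\omega(\nu,m)$. In particular $E_2=-16\ln2$.

Finally, on $L$ sites we put $z_{L+1}=0$ and define the Baxter operator $Q_L(u)=R_{1|2}(u)\cdots R_{L|L+1}(u)$. Its kernel is

$$W(z)\prod_{k=1}^Lk_u(z_k-y_k)\,l_u(y_k-z_{k+1}),\qquad W(z)=\prod_{k=1}^LV(z_k-z_{k+1}).\tag{2.7}$$

## 3 Eigenfunctions

### 3.1 SoV representation

An index $\alpha$ stands for a pair $(\alpha,\bar\alpha)$ with integer difference, and

$$D_\alpha(z)=z^{-\alpha}\bar z^{-\bar\alpha},\qquad \boldsymbol\Gamma[\alpha]=\frac{\Gamma(\alpha)}{\Gamma(1-\bar\alpha)},\qquad \alpha'=1-\alpha .$$

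A separated variable is a pair $x=\nu+in/2$, $\bar x=\nu-in/2$ with $n\in\mathbb Z$. We need the spins $\sigma=s=(0,1)$, $\sigma=s'=(1,0)$ and $\sigma=(\frac12,\frac12)$. For these we put $g_\sigma(x)=-\bar x/x$, $-x/\bar x$ and $1$, respectively, so that $g_{\sigma'}=1/g_\sigma$.

The layer operator $\Lambda_L(x|\sigma)$ maps functions of $L-1$ variables to functions of $L$ variables. Its kernel is

$$D_{\sigma-ix}(z_L)\prod_{k=1}^{L-1}D_{\sigma-ix}(z_k-w_k)\,D_{\sigma+ix}(z_{k+1}-w_k).$$

The eigenfunctions of the entry $A_N$ of the monodromy matrix are

$$\Phi^\sigma_x=\pi^{-N^2/2}\,\varpi(x)\,\Lambda_N(x_1|\sigma)\Lambda_{N-1}(x_2|\sigma')\Lambda_{N-2}(x_3|\sigma)\cdots 1 .$$

Here $\varpi$ is a product of integer powers of the $g_\sigma(x_j)$ that makes $\Phi_x^\sigma$ symmetric in $x_1,\dots,x_N$.

For real $\nu_j$ the integrand is dominated by that of the positive function $\Phi^+$ with $\sigma=(\frac12,\frac12)$ and $x=0$. This function is finite almost everywhere by power counting. On the Riemann sphere, each vertex of its graph emits two lines $|z-w|^{-1}$, to the next layer or to $0,\infty$. Hence any $r\ge2$ colliding vertices are joined by at most $2r-3$ lines.

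The Sklyanin measure is

$$d\mu(x)=\frac{\mu(x)}{(2\pi)^NN!}\prod_j\mathcal Dx_j,\qquad \mu(x)=\prod_{j<k}(x_j-x_k)(\bar x_j-\bar x_k),\qquad \int\mathcal Dx=\sum_n\int d\nu .$$

A *test function* is a symmetric function $\chi(x)$ that is supported on finitely many values of the $n_j$, and is holomorphic and rapidly decreasing in the $\nu_j$ in a strip around the real axis. We use the following results of [13], specialized to the homogeneous chain.

**(i)** [13, Section 3]. When the continuous parts of $x$ and $v$ satisfy $|\operatorname{Im}\nu|<1/2$, the kernel of $g_\sigma(x)^L\Lambda_{L+1}(x|\sigma)\Lambda_L(v|\sigma')$ is symmetric in $x$ and $v$.

**(ii)** [13, Theorem 5.4]. The map $T^\sigma\chi=\int\chi(x)\Phi_x^\sigma\,d\mu(x)$ extends to a unitary operator from $L^2_{\rm sym}(d\mu)$ onto $\mathbb H_N$. We write $T=T^s$.

**(iii)** [13, Section 4, Theorem 5.2 and the proof of Lemma 5.3]. The eigenfunctions of the entry $B_N$ define a second unitary transform $T^B$. It acts on functions of $p\in\mathbb C$ and of separated variables $y_1,\dots,y_{N-1}$, and it turns multiplication by $p$ into the total momentum $P=\sum_kp_k$. For even $N$, a test function $\chi$ and small $\epsilon>0$,

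$$[(T^B)^*T\chi](p,y)=\mathcal N(p,y)\int_{\operatorname{Im}\nu_j=\epsilon}K(x)\,\frac{\chi(x)}{\prod_j\vartheta(x_j)}\,d\mu(x).\tag{3.1}$$

The factor $\mathcal N$ does not depend on $\chi$, and

$$K(x)=\prod_{j=1}^N\Big((-ip)^{-ix_j}(i\bar p)^{-i\bar x_j}\prod_{k=1}^{N-1}\boldsymbol\Gamma[i(y_k-x_j)]\Big),\qquad \vartheta(x)=\big(\boldsymbol\Gamma[s-ix]\,\boldsymbol\Gamma[s'-ix]\big)^{N/2}.$$

We also need a symmetry. Let $\mathcal I$ be the unitary map $f(z)\mapsto\bar z^{-2}f(1/z)$ applied at every site. Let $\mathcal J$ be $\mathcal I$ followed by reversal of the order of the sites. Substitute $w_k\to1/w_{L-k}$ in each layer and use

$$D_\alpha(1/z-1/w)=D_\alpha(w-z)/D_\alpha(zw).$$

This replaces $\Lambda_L(x|\sigma)$ by $\Lambda_L(-x|\sigma)$. Since $g_\sigma$ is even, we obtain

$$\mathcal J\Phi_x^s=\Phi^s_{-x}.\tag{3.2}$$

### 3.2 Baxter operator

**Lemma 3.1.** *Let $N$ be even, let $\chi$ be a test function of norm one, and let $f=T\chi$. Then, with $z_{N+1}=0$,*

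$$\sum_{k=1}^NA_{k|k+1}[f]\le\int\sum_{j=1}^N\omega(\nu_j,n_j+1)\,|\chi|^2\,d\mu .$$

*Proof.* Let $0<u<1/2$, and define $v$ by $iv=u$, $i\bar v=u-1$. Let $Z_L(v|\sigma)$ be the operator with kernel

$$\prod_{k=1}^LD_{\sigma-iv}(z_k-w_k)D_{\sigma+iv}(z_{k+1}-w_k),\qquad z_{L+1}=0 .$$

By (2.7), $Q_N(u)=(u/\pi)^NWZ_N(v|s')$.

Apply (i) to $\Lambda_{L+1}(v|\sigma')\Lambda_L(x|\sigma)$, divide by $D_{\sigma'-iv}(z_{L+1})$ and let $z_{L+1}\to0$. On the left the limit is $Z_L(v|\sigma')\Lambda_L(x|\sigma)$, because the two merging singularities have total order $1+2u<2$. On the right their total order is $3-2u>2$. There the integral over $w_L$ is dominated by $|w_L|\sim|z_{L+1}|$, and is evaluated by the chain rule

$$\int D_\alpha(z-w)D_\beta(w)\,d^2w=\pi\frac{\boldsymbol\Gamma[\alpha+\beta-1]}{\boldsymbol\Gamma[\alpha]\boldsymbol\Gamma[\beta]}D_{\alpha+\beta-1}(z).$$

The result is

$$Z_L(v|\sigma')\Lambda_L(x|\sigma)=\pi\Big(\frac{g_\sigma(v)}{g_\sigma(x)}\Big)^L\frac{\boldsymbol\Gamma[i(x-v)]}{\boldsymbol\Gamma[\sigma'+ix]\,\boldsymbol\Gamma[\sigma-iv]}\,\Lambda_L(x|\sigma')Z_{L-1}(v|\sigma).\tag{3.3}$$

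The same identity holds for $\sigma=(\frac12,\frac12)$, $x=0$, $iv=i\bar v=u-\frac12$, where all kernels become the moduli of the present ones. By Tonelli's theorem, all the multiple integrals below therefore converge absolutely wherever $\Phi^+$ is finite.

Iterate (3.3) for $L=N,\dots,1$. The factors that depend only on $v$ combine into

$$\Big(\frac{g_s(v)}{\boldsymbol\Gamma[s-iv]\boldsymbol\Gamma[s'-iv]}\Big)^{N/2}=\Big(\frac{\Gamma(u)}{\Gamma(1-u)}\Big)^N .$$

Therefore

$$Q_N(u)\Phi_x^s=\varepsilon(x)\prod_{j=1}^N\big(\kappa(u)\boldsymbol\Gamma[i(x_j-v)]\big)\,W\Phi_x^{s'}.$$

The factor $\varepsilon(x)$ has modulus one, and it is symmetric because the other factors are. Moreover $|\kappa(u)\boldsymbol\Gamma[i(x-v)]|=|r(u;\nu,n+1)|$. By (ii),

$$\|Q_N(u)f\|^2=\int\prod_j|r(u;\nu_j,n_j+1)|^2|\chi|^2d\mu=1-2u\int\sum_j\omega(\nu_j,n_j+1)|\chi|^2d\mu+o(u).$$

Put $B_k=A_{k|k+1}+4\ln2\ge0$ and $f_k=e^{-uB_{k+1}}\cdots e^{-uB_N}f$. Then

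$$1-\|e^{-uB_1}\cdots e^{-uB_N}f\|^2=\sum_k\big(f_k,(1-e^{-2uB_k})f_k\big).$$

Divide by $2u$ and let $u\downarrow0$. We have $f_k\to f$, and $(1-e^{-2uB_k})/2u$ increases to $B_k$. So the lower limit is at least $\sum_kB_k[f]$. By (2.5), comparison with the expansion of $\|Q_N(u)f\|^2$ proves the lemma. ∎

## 4 Trial state, total momentum, etc.

Let $N$ be even and $0<\delta<1$. Define the test function $\chi(x)=\prod_j\theta(x_j)$ by

$$\theta(x)=\begin{cases}(\nu^2+\frac14)^{-N/2}\rho(\nu),&n=\pm1,\\0,&\text{otherwise},\end{cases}\qquad \rho(\nu)=\frac{e^{-\delta\nu^2}}{1+\nu^2}.$$

Put $f=T\chi/\|\chi\|$. By (3.2), $\mathcal Jf=f$. We write

$$\mathcal Z_L=\int\mu(x_1,\dots,x_L)\prod_{j=1}^L|\theta(x_j)|^2\mathcal Dx_j,\qquad h_N=\frac{\mathcal Z_N}{N\mathcal Z_{N-1}},\qquad \Omega_N=\int\sum_j\omega(\nu_j,n_j+1)\frac{|\chi|^2}{\|\chi\|^2}d\mu .$$

**Lemma 4.1.** *The vector $f$ lies in the domain of $|P|$, and $\||P|f\|^2\le C/h_N$.*

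*Proof.* Let $x^{(j)}$ be obtained from $x$ by the shift $x_j\to x_j+i$ at fixed $\bar x_j$, that is, $n_j\to n_j+1$ and $\nu_j\to\nu_j+i/2$. Then

$$K(x^{(j)})=i^{N-2}p\prod_k(y_k-x_j)\,K(x).$$

The Lagrange identity $\sum_j\prod_k(y_k-x_j)/\prod_{l\ne j}(x_l-x_j)=1$ gives

$$pK(x)=i^{2-N}\sum_{j=1}^N\frac{K(x^{(j)})}{\prod_{l\ne j}(x_l-x_j)}.\tag{4.1}$$

Insert (4.1) into (3.1). The denominators cancel against $\mu(x)$. For $n=\pm1$ the function $\phi=\theta/\vartheta$ equals

$$\phi(x)=\rho(\nu)\Big(\frac{\Gamma(1/2+i\nu)}{\Gamma(3/2-i\nu)}\Big)^N .$$

It is holomorphic for $-1<\operatorname{Im}\nu<1/2$, while $K(x^{(j)})$ is holomorphic for $\operatorname{Im}\nu_j>-1/2$. In the $j$-th term we can therefore lower the contour of $\nu_j$ by $1/2$ and take $x^{(j)}$ as the new variable. This gives $p\,(T^B)^*T\chi=(T^B)^*T\chi'$, where

$$\chi'(x)=i^{2-N}\sum_{j=1}^N\vartheta(x_j)\,\phi(x_j-i)\prod_{l\ne j}\frac{\theta(x_l)}{x_l-x_j}.$$

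The $j$-th term is supported on $n_j\in\{0,2\}$ and $n_l=\pm1$. Hence the denominators do not vanish, $\chi'$ is a test function, and the $N$ terms have disjoint supports.

For real $\nu$ we have $|\vartheta|=1$, and on the support

$$|\phi(x-i)|=|\rho(\nu-i/2)|\,\Big|\frac{\Gamma(1+i\nu)}{\Gamma(1-i\nu)}\Big|^N=|\rho(\nu-i/2)| .$$

In $|\chi'|^2\mu$ the variable $x_j$ decouples from the others. Both transforms are unitary, so

$$\||P|f\|^2=\frac{\|\chi'\|^2}{\|\chi\|^2}=\frac{N\mathcal Z_{N-1}}{\mathcal Z_N}\cdot2\int|\rho(\nu-i/2)|^2d\nu\le\frac C{h_N}.\qquad∎$$

**Lemma 4.2.** *For even $N$ we have $E_N^{\rm op}\le2\Omega_N-2\ln h_N+C$. This remains true at $\delta=0$.*

*Proof.* Apply the fractional Hardy inequality in $z_k$ at fixed differences $z_j-z_k$. It gives

$$\langle|z_k|^{-1}\rangle_f\le C\,(f,|P|f)\le Ch_N^{-1/2}.$$

Since $\mathcal Jf=f$, the same bound holds for $\langle|z_k|\rangle_f$. By Jensen's inequality,

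$$\langle\ln|z_1/z_N|^2\rangle_f\le-2\ln h_N+C.\tag{4.2}$$

The substitution $y\to1/y$ in (2.3) shows that

$$\mathcal IR_{k|k+1}(\tau)\mathcal I=|z_{k+1}/z_k|^{2\tau}R_{k|k+1}(\tau).$$

The moment bounds above give $|z_{k+1}/z_k|^{\pm1/4}f\in L^2$. So (2.6) yields

$$A_{k|k+1}[\mathcal If]=A_{k|k+1}[f]+\langle\ln|z_k/z_{k+1}|^2\rangle_f .$$

The vector $\mathcal If$ is $f$ with the sites reversed. Summing over $k$, we get

$$H_N^{\rm op}[f]=2\sum_{k=1}^{N-1}A_{k|k+1}[f]+\langle\ln|z_1/z_N|^2\rangle_f .$$

Now use Lemma 3.1, the bound $A_{N|N+1}\ge-4\ln2$, and (4.2). The limit $\delta\to0$ follows by dominated convergence, because the integrals at $\delta=0$ are finite (Appendix B). ∎

## 5 Ground state energy

### 5.1 Lower bound

We start with an inequality for one half of the Hamiltonian.

**Lemma 5.1.** *Let $L\ge2$ and $z_{L+1}=0$. Let $b_1,b_2$ be bounded, almost everywhere positive functions of norm one in $L^2(\mathbb C)$. Let $f\in\mathbb H_L$ be a unit vector such that $\ln b_1(z_1)$, $\ln b_2(z_L)$ and $\ln|z_L|$ are integrable against $|f|^2$. Then*

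$$\sum_{k=1}^LA_{k|k+1}[f]\ge\ln\pi-\frac16+\big\langle\ln b_1(z_1)+\ln\big(|z_L|^2b_2(z_L)\big)\big\rangle_f .$$

*Proof.* We may assume that the left side is finite. For imaginary $u$ put

$$G(u)=\big(f,\ b_1(z_1)^u\,Q_L(u)\,(|z_L|^2b_2(z_L))^uf\big).$$

The distributions $k_u$ and $l_u$ are holomorphic near the strip $0\le\operatorname{Re}u\le1$, with polynomial bounds in $u$. By (2.2), their sup norms and the norms of the corresponding convolution operators satisfy

$$\begin{aligned}&\operatorname{Re}u=0:&&\|k_u*\|=1,&&\|l_u\|_\infty=1,\\&\operatorname{Re}u=1:&&\|k_u\|_\infty=|u|/\pi,&&\|l_u*\|=\pi/|u|.\end{aligned}\tag{5.1}$$

Regularize $k_u$ and $l_u$ by convolving with $(\pi\epsilon)^{-1}e^{-|z|^2/\epsilon}$ and then multiplying by $e^{-\epsilon|z|^2}$. This produces Schwartz functions $k_u^\epsilon,l_u^\epsilon$ and increases none of the norms in (5.1). Following (2.7), define

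$$G_\epsilon(u)=\int\overline{f(z)}\,W(z)\,b_1(z_1)^u\prod_{k=1}^Lk_u^\epsilon(z_k-y_k)\prod_{k=1}^{L-1}l_u^\epsilon(y_k-z_{k+1})\,\frac{b_2(y_L)^u}{V(y_L)}\,f(y)\,dz\,dy .$$

This function is holomorphic in the strip, continuous up to the boundary, and polynomially bounded.

On $\operatorname{Re}u=0$ it is a matrix element of a product of contractions, so $|G_\epsilon|\le1$. These contractions converge strongly as $\epsilon\to0$, so $G_\epsilon\to G$ on this line.

On $\operatorname{Re}u=1$ we read the integral in the other channel. Start with the unit vector $b_1(z_1)^uf(y)$. Multiply by $k_u^\epsilon(z_1-y_1)$, and convolve with $l_u^\epsilon$ to replace $y_1$ by $z_2$. Repeat this until the variables are $z_1,\dots,z_L,y_L$. Then multiply by $k_u^\epsilon(z_L-y_L)$ and pair with a unit vector of modulus $|f(z)|b_2(y_L)$. There are $L$ multiplications and $L-1$ convolutions, so (5.1) gives $|G_\epsilon(u)|\le|u|/\pi$.

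Put $F_\epsilon(u)=\pi^ue^{(u^3-u)/6}G_\epsilon(u)$. The exponential has modulus at most one in the strip. At $u=1+it$ its modulus is $e^{-t^2/2}\le1/|u|$. By the Phragmén–Lindelöf principle, $|F_\epsilon|\le1$ in the strip.

A subsequence of the $F_\epsilon$ converges to a holomorphic function $F$ with $|F|\le1$. By Poisson's formula, $F$ extends continuously to the imaginary axis, where it equals $\pi^ue^{(u^3-u)/6}G(u)$.

By (2.5), $G(it)$ equals, up to $O(t^2)$, a matrix element of a product of unitary groups $U_j(t)$. The vector $f$ is in the form domain of each generator, so $\|(U_j(t)-1)f\|=o(|t|^{1/2})$. In the expansion

$$\prod_jU_j=1+\sum_j(U_j-1)+\sum_{i<j}(U_i-1)U_{i+1}\cdots U_{j-1}(U_j-1)$$

the last sum therefore contributes $o(t)$. Hence $F(it)=1-it\lambda+o(t)$, where $\lambda$ is the left side of the claimed inequality minus its right side.

The function $(1-F(u))/u$ is $o(1/|u|)$ as $u\to0$, and it tends to $\lambda$ along the imaginary axis. By the theorems of Phragmén–Lindelöf and Lindelöf, it also tends to $\lambda$ along the positive axis. There its real part is nonnegative, so $\lambda\ge0$. ∎

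**Theorem 5.2.** *For every $N\ge3$,*

$$E_N\ge-\frac{7N}{N-1}>E_2 .$$

*Proof.* Let $f$ be a unit vector in the form domain of $H_N$. Label the sites $0,\dots,L$, where $L=N-1$. The operators $A_{k|k+1}$ with $1\le k\le L$ contain $z_0$ only as a parameter. We fix $z_0$ and take it as the origin.

Let $\mathsf g$ be the centred Gaussian density of variance $4$, and let $t_k=\ln|z_k-z_0|$. For $a\in\mathbb R^2$ put

$$f_a=\sqrt{\mathsf g(t_1-a_1)\,\mathsf g(t_L-a_2)}\;f,\qquad b_i(z)^2=\frac{\mathsf g(\ln|z|-a_i)}{2\pi|z|^2}.$$

Lemma 5.1, applied to $f_a/\|f_a\|$, gives

$$\sum_{k=1}^LA_{k|k+1}[f_a]\ge\Big\langle t_L-t_1-\ln2-\frac16+\frac12\ln\mathsf g(t_1-a_1)+\frac12\ln\mathsf g(t_L-a_2)\Big\rangle_{f_a}.\tag{5.2}$$

We integrate over $a$ and $z_0$. The two windows affect only $A_{1|2}$ and $A_{L|0}$. Since $\|(\sqrt{\mathsf g})'\|^2=1/16$, Lemma A.1 shows that each window costs at most $\frac7{32}\zeta(3)$. The two terms containing $\ln\mathsf g$ together contribute $-\frac12\ln(8\pi e)$.

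To handle the remaining term, write

$$t_L-t_1=(a_2-a_1)+(t_L-a_2)-(t_1-a_1).$$

All terms of (5.2) other than $(a_2-a_1)\|f_a\|^2$ are absolutely integrable. So (5.2) shows that the positive part of this term is integrable, and hence so is the positive part of $(t_L-t_1)|f|^2$.

Put $X_j=\ln|z_{j-1}-z_j|-\ln|z_j-z_{j+1}|$, so that $X_0=t_L-t_1$. Any site can play the role of site $0$. We have thus shown, for every $j$,

$$\sum_{k\ne j}A_{k|k+1}[f]\ge\langle X_j\rangle_f-c,\qquad c=\ln2+\frac16+\frac12\ln(8\pi e)+\frac7{16}\zeta(3)=3.4978\ldots<\frac72 .$$

The $X_j$ have integrable positive parts and add up to zero. So they are integrable, and their averages add up to zero. Summing over $j$ gives

$$(N-1)\sum_kA_{k|k+1}[f]\ge-Nc .$$

Reversing the sites gives the same bound for $\sum_kA_{k+1|k}[f]$. Finally, $7N/(N-1)\le10.5<16\ln2$ for $N\ge3$. ∎

### 5.2 Upper bound

The closed chain can be built from two copies of the open one.

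**Lemma 5.3.** *If $L\ge2$ and $N\in\{2L+2,\,2L+3\}$, then $E_N\le2E^{\rm op}_{L+2}+C$.*

*Proof.* Take a unit vector on the sites $0,\dots,L+1$ with energy at most $E_{L+2}^{\rm op}+1$. Drop $A_{0|1}$ and $A_{L+1|L}$, which are bounded below. The remaining terms contain $z_0$ and $z_{L+1}$ only as parameters. Hence there are values $z_0=w$, $z_{L+1}=w'$ and a unit vector $f\in\mathbb H_L$ with

$$A_{1|0}[f]+H_L^{\rm op}[f]+A_{L|L+1}[f]\le E^{\rm op}_{L+2}+C.\tag{5.3}$$

Apply Lemma A.1 to $\ln|z_1-w|$ and to $\ln|z_L-w'|$, with a fixed window supported in $[0,1]$. Only four terms of (5.3) are affected. After increasing $C$, we may therefore assume that $f$ is supported in

$$\ell\le|z_1-w|\le e\ell,\qquad \ell'\le|z_L-w'|\le e\ell'$$

for some $\ell,\ell'>0$.

Fix smooth unit vectors $e_1,e_2\in L^2(\mathbb C)$ with disjoint compact supports in $|z|<1/2$. Form a product state on the ring from the following blocks, in this order:

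1. one site in the state $e_1$, dilated by $\ell$ and centred at $w$;
2. the state $f$;
3. one site in the state $e_1$, or two sites in the state $e_1\otimes e_2$, dilated by $\ell'$ and centred at $w'$;
4. the state $f$ with its sites reversed.

The operators $A_w$ are covariant under translations and dilations. By Lemma A.2, each term acting on an end site of $f$, with a new site as parameter, exceeds the corresponding term of (5.3) by at most $C$. By (2.1), each term acting on a new site is at most $C$. ∎

**Theorem 5.4.** *There is a constant $C$ such that for all $N\ge2$*

$$-C\le E_N^{\rm op}\le0,\qquad |E_N|\le C .$$

*In particular, $E_N/N\to0$.*

*Proof.* Lemmas 4.2 and B.1 give $E_N^{\rm op}\le o(N)$ along even $N$.

Fix $L\ge1$. For each $k$, one of the numbers $kL+1$, $kL+2$ is even; call it $N$. Then $H_N^{\rm op}$ is a sum of $k$ copies of $H_{L+1}^{\rm op}$ and at most one further bond. Hence

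$$kE_{L+1}^{\rm op}-8\ln2\le E_N^{\rm op}\le o(k).$$

Letting $k\to\infty$ gives $E_{L+1}^{\rm op}\le0$.

Lemma 5.3 now gives $E_N\le C$ for $N\ge6$. Together with Theorem 5.2, the same lemma gives $E_N^{\rm op}\ge-C$ for $N\ge4$. The remaining energies are finite and finite in number. ∎

## 6 Summary

For the multicolour BKP Hamiltonian on $L^2(\mathbb C^N)$ we have shown that

$$-C\bar\alpha_s\le\alpha_N-1\le\frac{7N}{4(N-1)}\,\bar\alpha_s<4\ln2\;\bar\alpha_s=\alpha_2-1\qquad(N\ge3).$$

The upper bound on $\alpha_N$ holds in every symmetry sector. So a solution of the BKP equation whose intercept exceeds that of the pomeron cannot belong to the $L^2$ spectrum.

The vanishing of the bulk energy appears twice. In the lower bound on $E_N$ it comes from the cancellation between the two norms in the second line of (5.1). In the upper bound it comes from the integral (B.1). Our constants are not optimal. Both bounds cut the ring at a finite cost, so the conjectured decay $E_N=O(1/N)$ remains open.

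## A Localization

The first lemma is a version of the IMS formula [19].

**Lemma A.1.** *Let $j\in H^1(\mathbb R)$ be real with $\|j\|=1$, and put $j_a(z)=j(\ln|z-z_0|-a)$. For all $z_0,w\in\mathbb C$ and $f\in L^2(\mathbb C)$,*

$$\int\|j_af\|^2da=\|f\|^2,\qquad \int A_w[j_af]\,da\le A_w[f]+\frac72\zeta(3)\|j'\|^2\|f\|^2 .$$

*Proof.* The first identity is clear. Averaging $j_aR_w(\tau)j_a$ over $a$ multiplies the kernel (2.3) by

$$\gamma(t)=\int j(a)j(a+t)\,da,\qquad t=\ln\Big|\frac{z-z_0}{y-z_0}\Big| .$$

We have $0\le1-\gamma(t)\le\min(2,\ t^2\|j'\|^2/2)$. The quotient in (2.6) therefore changes by at most

$$\iint\frac{1-\gamma(t)}{\pi|z-y|^2}\,\Big|\frac{z-y}{y-w}\Big|^{2\tau}|f(z)f(y)|\,d^2z\,d^2y .$$

At $\tau=0$, the Schur test with $|z-z_0|^{-1}$ bounds the norm of this kernel by

$$\int_{\mathbb R}\frac{1-\gamma(t)}{|\sinh t|}\,dt\le\|j'\|^2\int_0^\infty\frac{t^2\,dt}{\sinh t}=\frac72\zeta(3)\|j'\|^2 .$$

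For $0<\tau\le1/4$ the kernel is dominated by its value at $\tau=0$ plus $|z-y|^{-3/2}|y-w|^{-1/2}$, which is a bounded kernel. Let $\tau\downarrow0$, using dominated convergence in the error term and Fatou's lemma in the integral over $a$. ∎

**Lemma A.2.** *If $f$ is supported in $1\le|z|\le e$ and $|w|\le1/2$, then $A_w[f]\le A_0[f]+C\|f\|^2$.*

*Proof.* By (2.3), on this annulus the kernel of $\tau^{-1}(R_w(\tau)-R_0(\tau))$ is bounded by $C(|z-y|+\tau)|z-y|^{2\tau-2}$. Its integrals over $z$ and over $y$ are bounded uniformly in $\tau$. The Schur test and (2.6) complete the proof. ∎

## B The Coulomb gas

**Lemma B.1.** *At $\delta=0$ we have $h_N^{-1}\le CN^5$ and $\Omega_N=o(N)$.*

*Proof.* Regard $x=\nu\pm i/2$ as a complex number and put $\xi=1/x$. The two lines become the union $\mathcal C$ of the unit circles $|\xi\pm i|=1$, which touch at $\xi=0$. We have $|d\xi|=|x|^{-2}d\nu$ and $|\xi|^2/4\le\rho\le|\xi|^2$. Moreover,

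$$\mu(x)\prod_{j=1}^N|\theta(x_j)|^2d\nu_j=\prod_{j<k}|\xi_j-\xi_k|^2\prod_{j=1}^N\rho^2\,|d\xi_j| .$$

This is an orthogonal polynomial ensemble for a weight that does not depend on $N$. Its one-point density is $\mathcal K_N\rho^2$, where

$$\mathcal K_N(\xi)=\sup\Big\{|q(\xi)|^2:\ \deg q<N,\ \int_{\mathcal C}|q|^2\rho^2|d\xi|=1\Big\}.$$

By Heine's formula, $h_N$ is the minimum of $\int|\pi(x)|^2|\theta|^2\mathcal Dx$ over monic polynomials $\pi$ of degree $N-1$. Writing $\pi(x)=x^{N-1}q(1/x)$, so that $q(0)=1$, we find $h_N^{-1}=\mathcal K_N(0)$.

Let $q$ be as in the definition of $\mathcal K_N$. The polynomial $\xi^2q$ has degree at most $N+1$, and its squared $L^2$ norm on each circle is at most $16$. Hence $|\xi^2q|^2\le CN$ on $\mathcal C$. Bernstein's inequality, applied twice, then bounds $2q(0)=(\xi^2q)''(0)$. Thus

$$\mathcal K_N\rho^2\le CN\ \text{ on }\mathcal C,\qquad \mathcal K_N(0)\le CN^5 .$$

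The equilibrium measure $\mathsf m$ of $\mathcal C$ is the harmonic measure at $\xi=\infty$. In the variable $x$ this is the harmonic measure of the strip $|\operatorname{Im}x|<1/2$ at the origin. It equals $d\nu/(2\cosh\pi\nu)$ on each line.

The density of $\mathsf m$ with respect to $\rho^2|d\xi|$ is bounded. Jensen's inequality with respect to $\mathsf m^{\otimes N}$ therefore gives

$$\ln\mathcal Z_N\ge N(N-1)\ln\operatorname{cap}\mathcal C-CN .$$

Asymptotically Fekete configurations are distributed according to $\mathsf m$ [20]. So for each weak neighbourhood of $\mathsf m$ there is an $\epsilon>0$ with the following property for large $N$: if the empirical measure lies outside the neighbourhood, then

$$\prod_{j<k}|\xi_j-\xi_k|^2\le(e^{-\epsilon}\operatorname{cap}\mathcal C)^{N(N-1)} .$$

Such configurations have probability tending to zero. Consequently $N^{-1}\mathcal K_N\rho^2|d\xi|\to\mathsf m$ weakly.

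These densities are uniformly bounded, so the convergence extends to integrable functions. The function $\omega(\nu,n+1)$ is integrable, since it has only a logarithmic singularity at $\xi=0$. Hence $\Omega_N/N\to\int\omega\,d\mathsf m$.

Finally, use

$$\psi(z)-\psi(1)=\int_0^\infty\frac{e^{-t}-e^{-zt}}{1-e^{-t}}\,dt,\qquad \int_{\mathbb R}\frac{e^{-i\nu t}\,d\nu}{\cosh\pi\nu}=\frac1{\cosh(t/2)} .$$

They give

$$\int\omega\,d\mathsf m=\int_{\mathbb R}\frac{\omega(\nu,0)+\omega(\nu,2)}{2\cosh\pi\nu}\,d\nu=\int_0^\infty\Big(2e^{-t}-\frac{e^{-t/2}+e^{-3t/2}}{\cosh(t/2)}\Big)\frac{dt}{1-e^{-t}}=0.\tag{B.1}$$

This proves the lemma. ∎
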